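# Local Integrands for Planar MHV Amplitudes at All Loop Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manifestly local momentum-twistor formulae for the $n$-particle MHV integrand of planar $\mathcal N=4$ SYM have been known through three loops. We derive one for every number of loops and particles. The $L$-loop integrand is an ordered sum over at most $2L$ external labels, and each term has only physical, planar propagators. The terms are Wick contractions of matrices built from ADHM data supported on the loop lines. At one loop the formula reduces to the chiral pentagon expansion.

## 1. Invitation to Local Integrands at All Loops

Write $Y_l=(AB)_l$ for the loop lines in momentum-twistor space. The only poles of the planar MHV integrand are the propagators $\langle Y_l\,i\,i{+}1\rangle$ and $\langle Y_lY_m\rangle$. Arkani-Hamed, Bourjaily, Cachazo and Trnka [1] found expressions which display this term by term, as ordered sums over two, four and six external labels at one, two and three loops. They obtained the multiloop formulae by matching leading singularities and comparing with BCFW recursion [2], and asked for a theory producing local expressions directly.

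We show that, for all $n$ and $L$, the integrand is

$$
\boxed{\;I_{n,L}=\frac1{1+\delta_{L,1}}\sum_{r=1}^{2L}\ \sum_{1\le i_1<\cdots<i_r\le n}\mathbf P\Big[\mathcal D\,\operatorname{tr}\big(E_{i_r}\cdots E_{i_1}\big)\Big].\;}\tag{1.1}
$$

The *edge matrix* $E_i$ depends on the external data only through $Z_{i-1},Z_i,Z_{i+1}$. The weight $\mathcal D$ does not depend on the external data at all. The operation $\mathbf P$ is a planar Wick contraction followed by a Grassmann integral. They are defined in (4.6), (4.7) and (3.2) by finite algebraic operations, with no ansatz to solve. The formula has three properties.

- **It is local.** Each term is a polynomial in dual coordinates and external twistors divided by physical propagators. In homogeneous form, powers of $\langle Y_lX\rangle$ also appear, where $X$ is an arbitrary line at infinity, as in the pentagon formula of [1].
- **It is planar.** The physical propagators of each term form a planar graph that respects the external ordering.
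- **It is uniform in $n$.** At fixed $L$, a finite list of structures is summed over at most $2L$ labels.

Since [1], local all-multiplicity formulae have been found for all helicities at two loops [3] and three loops [4]. Beyond three loops, local forms are known at fixed multiplicity: four points through twelve loops [5], five points at five loops [6], and six points at four loops [7]. The all-loop, all-multiplicity constructions in momentum-twistor space are BCFW recursion [2,8] and MHV diagrams [9,10], and both have spurious poles. Feynman diagrams are local, but they need polarization data and their number grows exponentially with $n$. To our knowledge, (1.1) is the first local momentum-twistor formula for all $n$ at any loop order beyond three.

We do not recover everything that makes the formulae of [1] simple. Our terms need not have unit leading singularities, and they may contain repeated propagators. We treat only the MHV sector.

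Several ingredients are borrowed. The relation between the MHV vertex and the square of a half-BPS superfield is known from the twistor description of the stress-tensor multiplet [11]. Rank-one sources and replicas were used in [12], in a matrix integral that retains the spurious poles. The cancellation of cycles in section 3 is that of Parisi and Sourlas [13]. Section 4 is a version of the ADHM construction [14] with odd coordinates [15], solved perturbatively in the spirit of [16]. The diagonal gauge of appendix A is familiar from the Calogero–Moser system [17]. What is new is the local solution of the source problem, together with its exact Jacobian.

Section 2 recalls the definition of the integrand, and section 3 rewrites it as an average of a classical Wilson loop. Section 4 constructs $E_i$ and $\mathcal D$. Section 5 works out one loop, and section 6 proves (1.1) in general. The appendices contain a residue computation and the explicit recursions.

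## 2. Foundations

### 2.1 Lines and Distances

Write a twistor as $Z=(\lambda_0,\lambda_1,u,v)$, let $X$ be the line $\lambda=0$, and use the affine coordinate $\lambda=(1,z)$. A generic line $a$ in supertwistor space is

$$u=p_a(z),\qquad v=q_a(z),\qquad \chi^A=\theta^A_a(z)\quad(A=1,\dots,4),$$

with all functions linear in $z$. Labels $k,l,m$ denote loop lines. The label $i$ denotes the external line $(i{-}1\,i)$, on which $\theta=0$, and $a,b$ denote lines of either kind.

We write $p_{ab}=p_a-p_b$ and so on, and use a dot for the coefficient of $z$. Let $z_{ab}$ be the zero of $p_{ab}$. The squared distance between dual points is

$$x_{ab}^2=p_{ab}(0)\,\dot q_{ab}-\dot p_{ab}\,q_{ab}(0)=-\dot p_{ab}\,q_{ab}(z_{ab}).\tag{2.1}$$

We normalize $\langle Y_lX\rangle=1$, so that $x_{lm}^2=\langle Y_lY_m\rangle$. The kinematics are generic throughout the derivation.

### 2.2 The Loop Integrand

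We start from the twistor Wilson loop [9] in the axial gauge with $Z_*=(0,0,0,1)$. For distinct lines $a,b$, not both external, place an $N\times N$ matrix $A_{ab}$ on $a$ at the point $z_{ab}$. The propagator is

$$\big\langle\operatorname{tr}(A_{ab}U)\operatorname{tr}(A_{ba}U')\big\rangle=\operatorname{tr}(UU')\,\frac{\prod_{A=1}^4\theta^A_{ab}(z_{ab})}{x_{ab}^2}.\tag{2.2}$$

Its numerator squares to zero, so each pair of lines is joined at most once. The holomorphic frame on a line and the MHV vertex are

$$H_a(z)=1+\sum\frac{A_{ab_1}\cdots A_{ab_r}}{(z-z_{ab_1})(z_{ab_1}-z_{ab_2})\cdots(z_{ab_{r-1}}-z_{ab_r})},$$

$$V_l=\sum\frac1r\,\frac{\operatorname{tr}(A_{lb_1}\cdots A_{lb_r})}{(z_{lb_1}-z_{lb_2})\cdots(z_{lb_r}-z_{lb_1})}.$$

The sums run over sequences of distinct labels, with $r\ge2$ in $V_l$. If $z_i$ is the coordinate of $Z_i$, the Wilson loop and the integrand are

$$W=\operatorname{tr}\prod_i H_{i+1}(z_i)^{-1}H_i(z_i),\qquad I_{n,L}=[N^{L+1}]\int\prod_l d^8\theta_l\,\Big\langle W\prod_lV_l\Big\rangle.\tag{2.3}$$

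The index $i$ increases to the left, and square brackets extract a coefficient. Overall factors of the form $(\text{constant})^L$ are absorbed in the coupling.

We use one result from the literature. The function $I_{n,L}/L!$ is the symmetrized $L$-loop MHV integrand defined by BCFW recursion, divided by the tree amplitude [9,10]. In particular, it does not depend on the choice of coordinates.

## 3. Sources and Trees

From now on only $\theta^1$ and $\theta^2$ will be kept. Put

$$d_{ab}(z)=\theta^1_{ab}(z)\,\theta^2_{ab}(z),\qquad c_{ab}=d_{ab}(z_{ab})/x_{ab}^2.$$

Attach an $N\times N$ source $J_l$ to each loop line, and consider the classical equations

$$A_{al}=c_{al}\,H_l(z_{al})\,J_l\,H_l(z_{al})^{-1},\qquad A_{ai}=0.\tag{3.1}$$

The poles of $H_l^{\pm1}$ at $z_{al}$ drop out because $c_{al}^2=0$. Iteration gives a unique solution after finitely many steps. Let $W[J]$ be the Wilson loop evaluated on it.

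Take $J_l=\mu_l\bar\mu_l$, where $\mu_l$ and $\bar\mu_l$ are commuting $N\times M_l$ and $M_l\times N$ matrices. Let $\langle\cdot\rangle_0$ be the normalized Gaussian average with weight $\exp(-\sum_l\operatorname{tr}\bar\mu_l\mu_l/t_l)$, and define

$$\mathbf P[F]=\Big[N^{L+1}\prod_lM_l\,t_l^2\Big]\int\prod_ld^2\theta_l^1\,d^2\theta_l^2\;\langle F\rangle_0 .\tag{3.2}$$

The claim of this section is

$$I_{n,L}=\mathbf P\big[W[J]\big].\tag{3.3}$$

### 3.1 Factorizing the Vertex

Regard each $A_{lb}$ as a function of $(\chi^3,\chi^4)$. Let $F_l$ be the coefficient of $1/z$ in $H_l$ at large $z$, and let $\Phi_l=\int d^2\vartheta\,F_l$, with every matrix evaluated at $(\chi^3,\chi^4)=\vartheta$.

Consider a term of $V_l$ with points $z_1,\dots,z_r$ in cyclic order. Let $\partial_j$ differentiate the $j$th matrix with respect to $\chi^3$. Put $D_c=\partial_1+\dots+\partial_c$, $D=D_r$ and $s_c=z_c-z_{c+1}$. Then $\int d^2\theta^3$ acts as

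$$D\sum_jz_j\partial_j=D\sum_cs_cD_c,$$

because $D^2=0$. Use primes for the same operators in $\chi^4$.

In $\operatorname{tr}\Phi_l^2$, this term arises once for each ordered pair of cuts $(c,e)$ of the cycle, with a factor $s_cs_e$. Each of the two arcs receives one derivative of each kind. Since $\sum_c s_c=0$, the resulting operator is, up to a fixed sign,

$$DD'\sum_{c,e}s_cs_e(D_e-D_c)(D'_e-D'_c)=-2DD'\Big(\sum_cs_cD_c\Big)\Big(\sum_es_eD'_e\Big).$$

Hence $\int d^2\theta^3d^2\theta^4\,V_l=\pm\frac12\operatorname{tr}\Phi_l^2$.

### 3.2 Only Trees Survive

Wick's theorem gives

$$\langle\operatorname{tr}(J_lU)\operatorname{tr}(J_lU')\rangle_0=t_l^2\big(M_l\operatorname{tr}UU'+M_l^2\operatorname{tr}U\operatorname{tr}U'\big).$$

Thus $\frac12\operatorname{tr}\Phi_l^2$ is the coefficient of $M_lt_l^2$ in $\langle e^{\operatorname{tr}J_l\Phi_l}\rangle_0$. Each vertex has split into two *legs* $\operatorname{tr}J_l\Phi_l$, and each leg has its own variable $\vartheta$.

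The propagator is now $c_{ab}\,\delta^2(\vartheta-\vartheta')$, with $\vartheta=0$ on the whole polygon. Count the polygon as a single vertex. The $\vartheta$ integrals give one if the graph is a tree spanning the legs and the polygon, and zero otherwise.

These rooted trees are generated by iterating $A_{al}=c_{al}\,\partial\operatorname{tr}(J_lF_l)/\partial A_{la}$. Cutting the chains in $F_l$ at $A_{la}$ gives $\delta F_l=H_l(z_{al})^{-1}\,\delta A_{la}\,H_l(z_{al})$. The equation is therefore (3.1), which proves (3.3).

The trees still have spurious poles, at coincident points $z_{ab}$. We will remove them by a change of variables in the Gaussian integral.

## 4. Edge Matrices and Their Weight

### 4.1 An Algebra Attached to the Loop Lines

We use $K\times K$ matrices, $K=\sum_l M_l$, with blocks labelled by the loops. Let $p$, $q$ and $\psi^A$ be block diagonal, with entries $p_l(z)$, $q_l(z)$ and $\psi_l^A=\chi^A-\theta^A_l(z)$, for $A=1,2$.

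The matrices $\psi^2U\psi^1$, with $U$ independent of $\chi$, form an algebra $\mathfrak A$:

$$(\psi^2U\psi^1)(\psi^2U'\psi^1)=\psi^2(U*U')\psi^1,\qquad (U*U')_{lm}=\sum_k\theta^1_{mk}\theta^2_{lk}\,U_{lk}U'_{km}.\tag{4.1}$$

This holds because $\psi^2_l$ sets $\chi^2=\theta^2_l$ and $\psi^1_m$ sets $\chi^1=\theta^1_m$. Two facts will be used repeatedly. Each $*$-product raises the degree in $\theta$, so iterations terminate. Also, a $*$-product vanishes if either factor is block diagonal.

### 4.2 Local ADHM Data

Let $\rho$ be a constant matrix with vanishing diagonal blocks, and put $T=1+z^{-1}\psi^2\rho\,\psi^1$. On the patches $z\neq\infty$ and $z\ne0$, labelled $+$ and $-$, introduce

$$P^\pm=p+\psi^2R^\pm\psi^1,\qquad Q^\pm=q+\psi^2S^\pm\psi^1,$$

$$w^\pm_m=(a^\pm_m+b^\pm_m\psi^2_m)\,\psi^1_m,\qquad \bar w^\pm_l=\psi^2_l\,(\bar a^\pm_l+\psi^1_l\bar b^\pm_l).$$

Here $w$ is $N\times K$ and $\bar w$ is $K\times N$, both with odd entries. The $+$ coefficients are polynomials in $z$. The $-$ coefficients are polynomials in $1/z$ that vanish at infinity, except that $a^-(\infty)=\mu$ and $\bar a^-(\infty)=\bar\mu$. We require

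$$P^-T=TP^+,\qquad Q^-T=TQ^+,\qquad w^-T=w^+,\qquad \bar w^-=T\bar w^+ .\tag{4.2}$$

At each order in $\theta$, these conditions just split a known Laurent polynomial into two parts (appendix B). They have a unique solution, and it involves no kinematic denominators.

Write $[P^\pm,Q^\pm]+\bar w^\pm w^\pm=\psi^2\,\Xi^\pm\psi^1$, and let $G_{lm}=\bar\mu_l\mu_m$. We fix $\rho$ by requiring, for $l\neq m$,

$$0=\Xi^-_{lm}(\infty)=x_{lm}^2\,\rho_{lm}+G_{lm}+O(\theta^2).\tag{4.3}$$

Solving by iteration divides only by the propagators $x_{lm}^2$.

Let $\mathcal G$ be the block-diagonal matrix $\Xi^-(\infty)$. The differences $\Xi^\pm-\mathcal G$ obey the same gluing law as $P$, and the one on the $-$ patch vanishes at infinity. At their lowest order in $\theta$ they would form an entire function vanishing at infinity, so they are zero. On both patches, therefore,

$$[P,Q]+\bar ww=\psi^2\mathcal G\psi^1\equiv\Delta .\tag{4.4}$$

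We cancel $\Delta$ by adding $K$ auxiliary colors:

$$\mathsf w=\begin{pmatrix}w\\ \psi^2\end{pmatrix},\qquad\bar{\mathsf w}=\big(\bar w,\ \psi^1\mathcal G\big).$$

These still satisfy (4.2), because $\psi^2T=\psi^2$ and $T\psi^1=\psi^1$. They obey the ADHM equation $[P,Q]+\bar{\mathsf w}\mathsf w=0$.

### 4.3 The Edge Matrices

Set $\chi=0$ and factor $T=T_-^{-1}T_+$ by iteration, with $T_+$ polynomial in $z$ and $T_-=1+O(1/z)$. The matrices $T_\pm P^\pm T_\pm^{-1}$, $T_\pm Q^\pm T_\pm^{-1}$, $\mathsf w^\pm T_\pm^{-1}$ and $T_\pm\bar{\mathsf w}^\pm$ agree between the patches and grow at most like $z$. They are therefore linear functions of $\lambda$, which we again call $P,Q,\mathsf w,\bar{\mathsf w}$. Define

$$\alpha(Z)=\begin{pmatrix}u-P\\ v-Q\\ \mathsf w\end{pmatrix},\qquad\beta(Z)=\big(Q-v,\ u-P,\ \bar{\mathsf w}\big),\qquad\beta(Z)\alpha(Z)=0.\tag{4.5}$$

Let $\sigma_i$ be the solution of $\beta(Z_{i-1})\sigma_i=\beta(Z_i)\sigma_i=0$ whose last block is the identity of size $N+K$. The edge matrix is

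$$E_i=-\mathsf w(Z_i)\,\big[\beta(Z_{i+1})\alpha(Z_i)\big]^{-1}\beta(Z_{i+1})\,\sigma_i .\tag{4.6}$$

At $\theta=0$, the matrix in brackets is diagonal with entries $\langle Y_l\,i{+}1\,i\rangle$. The equations for $\sigma_i$ split into $2\times2$ systems with determinants $\langle Y_l\,i{-}1\,i\rangle$. Expanding the inverses in $\theta$ produces only these propagators. Since $\mathsf w$ and $\bar{\mathsf w}$ are $O(\theta)$, we have $E_i=O(\theta^2)$.

### 4.4 The Weight

Let $R$ and $S$ be the coefficients of $1/z$ in $R^-$ and $S^-$. On the space of $(\mu,\bar\mu)$, define the forms

$$\omega_0=\sum_l\operatorname{tr}\,d\bar\mu_l\wedge d\mu_l,\qquad\varpi=\sum_{l,m}\dot\theta^1_{lm}\dot\theta^2_{lm}\operatorname{tr}\big(R_{lm}\,dS_{ml}\big).$$

The weight in (1.1) is

$$\mathcal D=\frac{\operatorname{Pf}(\omega_0+d\varpi)}{\operatorname{Pf}\,\omega_0}\;\exp\sum_l\frac{\operatorname{tr}(G_{ll}-\mathcal G_l)}{t_l}.\tag{4.7}$$

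It is a finite series in $\theta$, and its only kinematic denominators are the $x_{lm}^2$.

## 5. Example: The One-Loop Integrand

For $L=1$ we have $\rho=0$, $\mathcal G=G$ and $\mathcal D=1$. Abbreviate $\langle ZZ'\rangle=\langle X\,Z\,Z'\rangle$, and put

$$\epsilon=\theta^1(0)\dot\theta^2-\dot\theta^1\theta^2(0),\qquad\kappa=\epsilon\,G,\qquad f_i=1/x_{il}^2 .$$

Then $\bar{\mathsf w}(Z)\mathsf w(Z')=\kappa\langle ZZ'\rangle$. We orient the Grassmann measure so that $\mathbf P[\operatorname{tr}\kappa^2]=2$.

The linear function $\beta(Z)\sigma_i$ equals $\bar{\mathsf w}(Z)$ on $Y=(AB)$ and vanishes on $(i{-}1\,i)$. It is therefore $\bar{\mathsf w}(\pi_iZ)$, where $\pi_i$ projects onto $Y$ along $(i{-}1\,i)$. With $C_i=\pi_iZ_{i+1}/\langle Y\,i{+}1\,i\rangle$, we find

$$E_i=-\mathsf w(Z_i)\,(1+\kappa f_{i+1})^{-1}\,\bar{\mathsf w}(C_i),\qquad\langle C_iZ_i\rangle=f_{i+1}-f_i\equiv e_i .$$

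The coefficient of $\operatorname{tr}\kappa^2$ in $\sum_i\operatorname{tr}E_i+\sum_{i<j}\operatorname{tr}E_jE_i$ is

$$-\sum_ie_if_{i+1}-\sum_{i<j}\langle C_jZ_i\rangle\langle C_iZ_j\rangle .$$

The Schouten identity gives $\langle C_jZ_i\rangle\langle C_iZ_j\rangle=e_ie_j-\langle C_iC_j\rangle\langle Z_iZ_j\rangle$. Telescoping gives $\sum_ie_if_{i+1}=\frac12\sum_ie_i^2=-\sum_{i<j}e_ie_j$. The terms containing $e_i$ cancel, and (1.1) becomes

$$I_{n,1}=\sum_{i<j}\langle C_iC_j\rangle\langle Z_iZ_j\rangle=\sum_{i<j}\frac{\langle AB\,(i{-}1\,i\,i{+}1)\cap(j{-}1\,j\,j{+}1)\rangle\,\langle X\,i\,j\rangle}{\langle AB\,X\rangle\langle AB\,i{-}1\,i\rangle\langle AB\,i\,i{+}1\rangle\langle AB\,j{-}1\,j\rangle\langle AB\,j\,j{+}1\rangle}.$$

This is the chiral pentagon formula of [1].

## 6. Multiloop Amplitudes

### 6.1 The Edge Matrices Compute the Classical Wilson Loop

A gauge transformation $g\in1+\mathfrak A$ acts by $P\to g^{-1}Pg$, $Q\to g^{-1}Qg$, $w\to wg$ and $\bar w\to g^{-1}\bar w$. Appendix A constructs one, rational in $z$, which makes $P$ block diagonal. In this *diagonal gauge*, write

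$$w_l=\big(\mu_l(z)+O(\psi^2_l)\big)\psi^1_l,\qquad\bar w_l=\psi^2_l\big(\bar\mu_l(z)+O(\psi^1_l)\big).$$

Put $\mu'_l=\mu_l(\infty)$, $\bar\mu'_l=\bar\mu_l(\infty)$ and $J'_l=\mu'_l\bar\mu'_l$. The map $(\mu,\bar\mu)\mapsto(\mu',\bar\mu')$ is polynomial, and it is the identity at $\theta=0$.

Write $\sigma_i=(s_1;s_2;1)$, and on the line $(i{-}1\,i)$ define $h_i(z)=1-\mathsf w(u-P)^{-1}s_1$. Appendix A proves that

$$\mathcal G_l=\bar\mu'_l\mu'_l,\qquad h_i(z)=\operatorname{diag}\big(H_i(z),H_i^{(1)}(z),\dots,H_i^{(L)}(z)\big)\,h_i(\infty).\tag{6.1}$$

Here $H_i$ is the frame of the solution (3.1) with sources $J'$. The matrix $H_i^{(l)}$ is the frame for a single source $-\mathcal G_l$ on the line $l$.

Now consider

$$\sigma_i-\alpha(Z_i)\big[\beta(Z_{i+1})\alpha(Z_i)\big]^{-1}\beta(Z_{i+1})\sigma_i .$$

It is annihilated by both $\beta(Z_i)$ and $\beta(Z_{i+1})$, and its last block is $1+E_i$. It therefore equals $\sigma_{i+1}(1+E_i)$. The map $(s_1;s_2;s_0)\mapsto s_0-\mathsf w(u-P)^{-1}s_1$ annihilates the image of $\alpha$, so

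$$h_i(z_i)=h_{i+1}(z_i)(1+E_i).$$

The constants $h_i(\infty)$ cancel around the polygon, leaving

$$\operatorname{tr}\,(1+E_n)\cdots(1+E_1)=W[J']+\sum_lW^{(l)}[-\mathcal G_l],\tag{6.2}$$

where $W^{(l)}$ is the Wilson loop with a single source on the line $l$.

### 6.2 The Jacobian

Restrict the data of section 4.2 to $z=\infty$, by replacing $\chi\to z\chi$ and keeping the coefficient of $z$. With $\int d^2\chi\,\psi^2_l\psi_l^1=1$, consider the one-form

$$\eta=\int d^2\chi\,\operatorname{tr}\big(P\,dQ+\bar w\,dw\big),$$

where $d$ acts on $\mu$ and $\bar\mu$.

Under a gauge transformation, even one depending on $\mu$ and $\bar\mu$, the form $\eta$ changes by

$$\int d^2\chi\operatorname{tr}\big(([P,Q]+\bar ww)\,dg\,g^{-1}\big)=\int d^2\chi\operatorname{tr}\big(\Delta\,dg\,g^{-1}\big).$$

This vanishes, because $dg\,g^{-1}\in\mathfrak A$ and $\Delta$ is a block-diagonal element of $\mathfrak A$.

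In the original gauge, (4.1) gives

$$\eta=\sum_l\operatorname{tr}\bar\mu_l\,d\mu_l+\varpi+d\operatorname{tr}(\dot pS).$$

In the diagonal gauge $P-\dot p$ is block diagonal, so it does not contribute. There $\eta=\sum_l\operatorname{tr}\bar\mu'_l\,d\mu'_l$ up to an exact form. Comparing the two expressions,

$$\sum_l\operatorname{tr}\,d\bar\mu'_l\wedge d\mu'_l=\omega_0+d\varpi .$$

The top exterior power of this identity shows that the ratio of Pfaffians in (4.7) is the Jacobian of $(\mu,\bar\mu)\mapsto(\mu',\bar\mu')$. By (6.1), the exponential in (4.7) converts the Gaussian weight of $\mu$ into that of $\mu'$. For any polynomial $F$,

$$\big\langle\mathcal D\,F(\mu',\bar\mu')\big\rangle_0=\big\langle F(\mu,\bar\mu)\big\rangle_0,\qquad\text{and in particular}\quad\langle\mathcal D\rangle_0=1.\tag{6.3}$$

No convergence question arises, since the change of variables differs from the identity by nilpotent terms.

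Multiply (6.2) by $\mathcal D$ and apply $\mathbf P$. By (6.3) and (3.3), the first term on the right gives $I_{n,L}$. The average of $\mathcal DW^{(l)}$ depends on $\theta_l$ alone, so it drops out when $L\ge2$. When $L=1$ it gives a second copy of $I_{n,1}$, because $\operatorname{tr}\mathcal G^2=\operatorname{tr}J'^2$.

On the left, the term with no $E_i$ is independent of $\theta$ after averaging. Terms with more than $2L$ factors vanish, since only $4L$ Grassmann variables are available. **This proves (1.1).**

### 6.3 Locality and Planarity

The diagonal gauge has spurious poles, but it entered only the proof. The quantities in (1.1) were built by dividing by $x_{lm}^2$ in (4.3) and by $\langle Y_l\,i\,i{+}1\rangle$ in (4.6). The operation $\mathbf P$ introduces no denominators. Every term is therefore local.

For planarity, write the Pfaffian as a Gaussian integral over anticommuting copies of $d\mu$ and $d\bar\mu$. Wick's theorem produces ribbon graphs with three kinds of vertex, each a cyclic word in the blocks $G_{lm}$ or their differentials:

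1. one vertex $\operatorname{tr}(E_{i_r}\cdots E_{i_1})$;
2. vertices $\operatorname{tr}(G_{ll}-\mathcal G_l)/t_l$;
3. vertices from $d\varpi$, each with two anticommuting legs.

Since $\langle\mathcal D\rangle_0=1$, disconnected graphs cancel.

Each commuting edge carries one power of $t$, and the total power extracted is $2L$. There are as many anticommuting edges as vertices of the third kind. Hence the number of edges exceeds the number of vertices by $2L-1$. Extracting $N^{L+1}\prod_lM_l$ selects $L+1$ color faces and one face for each loop label. The Euler characteristic is

$$(1-2L)+(2L+1)=2,$$

so the graph lies on a sphere.

Place the dual point $l$ in the face labelled $l$. A factor $1/x_{lm}^2$ joins the two ends of a subword produced by $\rho_{lm}$. Such subwords are nested or disjoint, so these propagators can be drawn inside the vertices without crossing.

Finally, draw the external polygon inside the first vertex. The factors $1/\langle Y_l\,i\,i{+}1\rangle$ occur in cyclic order along its word, and never inside a subword $\rho_{lm}$. They too can be drawn without crossing. This proves planarity.

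### 6.4 Two Consequences

Formula (1.1) is an identity of rational functions with no denominators $\langle X\,i\,i{+}1\rangle$. We may therefore use coordinates dual to the basis $(Z_{n-1},Z_2,Z_n,Z_1)$, for which $X=(n\,1)$. Every term is then a ratio of four-brackets with no reference data. The only denominators are physical propagators and the local pole $\langle n{-}1\,n\,1\,2\rangle$. In this form, the powers of $\langle Y_l\,n\,1\rangle$ that come from $X$ need not respect planarity.

The proof of (1.1) never used large $N$. Omitting $[N^{L+1}]$ from both (2.3) and (3.2) gives a local formula for the $U(N)$ Wilson loop with $L$ Lagrangian insertions, to all orders in $1/N$.

## Appendix A. Residue Computations

### A.1 The Diagonal Gauge

On either patch, take $g=1+\psi^2\gamma\psi^1$ with $\gamma$ block off-diagonal. By (4.1), $g^{-1}Pg$ is block diagonal when

$$p_{lm}\gamma_{lm}=-(R^\pm+R^\pm*\gamma)_{lm}\qquad(l\ne m).$$

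Iteration solves this, with poles only at the points $z_{lm}$.

Any two diagonalizing elements of $1+\mathfrak A$ differ by a block-diagonal element, which acts trivially on $w$ and $\bar w$. Thus $\mu_l(z)$ and $\bar\mu_l(z)$ do not depend on the patch. They are rational and regular at infinity.

Put $J_m(z)=\mu_m(z)\bar\mu_m(z)$. In the diagonal gauge, (4.4) and the definitions give

$$Q_{mk}=-\frac{\bar w_mw_k}{p_{mk}}\quad(m\neq k),\qquad\mathcal G_m=\bar\mu_m(z)\mu_m(z),\qquad w_m\bar w_m=\psi^1_m\psi^2_m\,J_m(z).\tag{A.1}$$

The middle equation is the first claim in (6.1).

### A.2 The Basic Residue

Restrict to a line $a$, setting $u=p_a$, $v=q_a$ and $\chi=\theta_a$. If $a$ is a loop line, then $w_a$, $\bar w_a$ and the $a$th rows and columns of $P-p$ and $Q-q$ vanish. In that case we delete block $a$.

Let $(s_1;s_2;s_0)$ be a locally holomorphic solution of

$$(Q-v)s_1+(u-P)s_2+\bar ws_0=0,\tag{A.2}$$

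and put $h=s_0-w(u-P)^{-1}s_1$. This is gauge invariant, and its poles lie only at the points $z_{am}$.

The restriction of $g$ is regular at $z_{am}$, since the remaining eigenvalues of $P$ are distinct there. In the diagonal gauge,

$$h=s_0-\sum_k\frac{w_ks_{1,k}}{p_{ak}}.$$

Multiply row $m$ of (A.2) by $w_m$. Using (A.1) and $w_m\psi^2_m\psi^1_m=0$, we obtain

$$q_{am}\,w_ms_{1,m}=p_{am}\,w_ms_{2,m}+w_m\bar w_m\Big(s_0-\sum_{k\ne m}\frac{w_ks_{1,k}}{p_{mk}}\Big).$$

At $z_{am}$ we have $p_{am}=0$ and $p_{mk}=p_{ak}$. Also $w_m\bar w_mw_m=0$. With (2.1), this gives

$$\operatorname*{Res}_{z=z_{am}}h=\frac1{x_{am}^2}\lim_{z\to z_{am}}d_{am}(z)\,J_m(z)\,h(z).\tag{A.3}$$

The same calculation for columns applies to $\bar h=\bar s_0-\bar s_2(u-P)^{-1}\bar w$, where $\bar s_1(u-P)+\bar s_2(v-Q)+\bar s_0w=0$. It gives

$$\operatorname*{Res}_{z=z_{am}}\bar h=-\frac1{x_{am}^2}\lim_{z\to z_{am}}d_{am}(z)\,\bar h(z)\,J_m(z).\tag{A.4}$$

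### A.3 Loop Lines

For $u=p_l$ and $v=q_l$, column $l$ of $(u-P;\,v-Q;\,w)$ has the form $\sigma\psi^1_l$. By (4.4), $\sigma$ solves (A.2) on the line $l$.

A change of gauge transforms $\sigma$ covariantly, up to a vector $(u-P;\,v-Q;\,w)\xi$ on which $h$ vanishes. In the diagonal gauge, $s_1=0$ and $s_0=\mu_l(z)$ on this line. Hence $h=\mu_l(z)$. Row $l$ of $(Q-v,\,u-P,\,\bar w)$ similarly gives $\bar h=\bar\mu_l(z)$.

Now $c_{am}^2=0$, and $c_{am}d_{am}(z)$ vanishes to second order at $z_{am}$. Suppose that all residues at $z_{am}$ are multiples of $c_{am}$ through some degree in $\theta$. Through that degree, the products $J_mh$ and $\bar hJ_m$ have at most simple poles, and their polar parts do not contribute to the limits in (A.3) and (A.4). The residues are then multiples of $c_{am}$ through two further degrees. By induction this holds to all degrees.

With $A_{am}=c_{am}J_m(z_{am})$, we conclude that

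$$h(z)=h(\infty)+\sum_m\frac{A_{am}h(z_{am})}{z-z_{am}},\qquad\bar h(z)=\bar h(\infty)-\sum_m\frac{\bar h(z_{am})A_{am}}{z-z_{am}}.$$

Iteration gives $h=H_a\,h(\infty)$ and $\bar h=\bar h(\infty)\,H_a^{-1}$. In particular $J_l(z)=H_lJ'_lH_l^{-1}$, so $A$ solves (3.1) with sources $J'$.

### A.4 External Lines

For $\sigma_i$, equation (A.2) acquires the extra term $\psi^1\mathcal Gs^{\rm aux}$, where $s^{\rm aux}$ denotes the auxiliary color rows. This term disappears when row $m$ is multiplied by $w_m$. The first $N$ rows of $h_i$ therefore obey (A.3), and equal $H_i$ times a constant.

The $m$th auxiliary block of $h_i$ is $h^{\rm aux}_m=s^{\rm aux}_m-\psi^2_ms_{1,m}/p_{im}$. Multiplying row $m$ of the extended equation by $\psi_m^2$ gives

$$q_{im}\,\psi^2_ms_{1,m}=p_{im}\,\psi^2_ms_{2,m}-d_{im}\,\mathcal G_m\,s_m^{\rm aux}.$$

The only pole of $h_m^{\rm aux}$ is at $z_{im}$, with residue $-c_{im}\mathcal G_mh^{\rm aux}_m$. This is the equation for the single source $-\mathcal G_m$, and it completes the proof of (6.1).

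## Appendix B. Explicit Form of the Recursions

In components, (4.2) reads

$$R^--R^+=z^{-1}\big([\rho,p]+\rho*R^+-R^-*\rho\big),$$

$$a^+_m-a^-_m=z^{-1}\sum_ld_{ml}\,a^-_l\rho_{lm},\qquad b^+_m-b^-_m=z^{-1}\sum_l\theta^1_{ml}\,a^-_l\rho_{lm},$$

$$\bar a^-_l-\bar a^+_l=z^{-1}\sum_md_{lm}\,\rho_{lm}\bar a^+_m,\qquad\bar b^-_l-\bar b^+_l=z^{-1}\sum_m\theta^2_{lm}\,\rho_{lm}\bar a^+_m .$$

The equation for $S^\pm$ is that for $R^\pm$ with $p\to q$. At each step, the negative powers of $z$ on the right determine the $-$ coefficient, and the remaining powers determine the $+$ coefficient.

Let $b$ and $\bar b$ be the coefficients of $1/z$ in $b^-$ and $\bar b^-$. Then

$$\Xi^-_{lm}(\infty)=\dot p_{lm}S_{lm}-\dot q_{lm}R_{lm}+(R*S-S*R)_{lm}+\big(\bar\mu_l+\dot\theta^1_{ml}\bar b_l\big)\big(\mu_m+b_m\dot\theta^2_{lm}\big),$$

with $\theta$ replaced by $\dot\theta$ in the $*$-product. At lowest order, $R_{lm}=-p_{lm}(0)\rho_{lm}$ and $S_{lm}=-q_{lm}(0)\rho_{lm}$, which gives (4.3).

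The first correction to the linear matrix $P$ of section 4.3 is, for $l\neq m$,

$$P_{lm}(z)=-\frac{G_{lm}}{x_{lm}^2}\left[\dot p_{lm}\,\theta^2_l(0)\theta^1_m(0)-p_{lm}(0)\,\frac{\theta^2_l(z)\theta^1_m(z)-\theta^2_l(0)\theta^1_m(0)}{z}\right]+O(\theta^4),$$

and likewise for $Q$.

At two loops, every off-diagonal $*$-product vanishes, so the lowest-order expressions for $R_{12},R_{21},S_{12},S_{21}$ in terms of $\rho$ are exact. Then $\varpi$ is a multiple of $d\operatorname{tr}(\rho_{12}\rho_{21})$, and $\mathcal G_l=G_{ll}$. Thus $\mathcal D=1$ for $L\le2$.
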